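\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\im{\mathrm{i}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\Pc{\mathcal{P}}
\def\T{\mathcal{T}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\inter#1{\langle#1\rangle}
\newcommand\nq[1]{\left\|#1\right\|_{\Q_\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Classification of breathers and the Peierls--Nabarro barrier\\
in DNLS lattices of any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the breathers of the focusing DNLS lattice which are close
to a translate of the NLS ground state, in every dimension $n$ and for
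every real energy subcritical power. For small mesh there are exactly
$2^n$ of them, up to lattice translations. We give asymptotic formulas,
with a strictly positive constant, for their exponentially small energy
differences and eigenvalues. It follows that in the mass subcritical
range the Sievers-Takeno mode is the unique ground state. In the cubic
case we prove a conjecture of Jenkinson and Weinstein on the sign of the
Peierls--Nabarro barrier. The proof rests on an approximate profile
which is followed up to the complex singularities of the NLS ground
state.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of breathers of the discrete
nonlinear Schr\"odinger (DNLS) equation on $\ZZ^n$ which lie near the
ground state $Q$ of the continuous (NLS) equation, when the mesh $\mu$
is small.

The continuous ground state can be centered anywhere. By symmetry, at
least $2^n$ positions per cell survive on the lattice: a site, which
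gives the Sievers-Takeno mode (ST), the center of the cell, which gives
the Page mode (P), and the centers of its other faces, which give the
hybrid modes (H). Symmetry does not tell whether other positions
survive, nor which mode has the least energy. Both questions are decided
by an effective potential for the position $\mu a$ of the center, which
is constant to all orders in $\mu$. We show that it equals
\[
{\rm const}+B(\mu)\Big(\sum_{j=1}^n\sin^2\pi a_j+o(1)\Big),
\]
and we determine the Peierls--Nabarro barrier $B(\mu)>0$.

The idea is the following. The function $Q$ is holomorphic in a tube
$|\Im x|<\rho$, so Poisson summation suggests that $B$ is of order
$e^{-2\pi\rho/\mu}$. We solve the lattice equation for a function $U$ on
$\RR^n$, after cutting off the frequencies slightly below $2\pi/\mu$.
{\it Since the cutoff lies well outside the Brillouin zone, the square
of the residual is much smaller than $B$.} First order perturbation
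theory around the samples of $U$ is then legitimate, and $B$ is given by
one Fourier coefficient.

Two obstacles remain. First, for $n\geq2$ there is no formula for $Q$,
and we have to locate its nearest complex singularities and, for non
integer powers, to exclude complex zeros. We do so by a fixed point
argument in the class of complete Bernstein functions. Second, the
constant in front of $B$ comes from a difference equation with no small
parameter, and could vanish. We prove that it is positive for every
power, by relating that equation to an infinitely divisible law.

The $2^n$ modes were obtained from the continuous limit by Bambusi and
Penati \cite{BP10}, for $n=1,2$ and the nonlinearity $|\psi|^{2p}\psi$
with $\frac12\le p<\frac2n$. Their error is $O(\mu)$ in the energy norm
and $O(\mu^{(3-n)/2})$ in the sup norm. For $p=1$ and $n\leq3$,
Jenkinson and Weinstein \cite{JW16} expanded the modes to all orders,
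bounded the barrier from above by $e^{-C/\mu}$, and conjectured its
sign. For $n=p=1$, Bernier and Faou \cite{BF19} proved stability up to
continuous translations and exponentially small errors. The use of a
Fourier truncated, translation invariant equation comes from their
work, where the truncation is at the boundary of the Brillouin zone.
Ground states were constructed variationally in \cite{Wei99}, without
information on their centers; on their continuous limit see also
\cite{HJ26}.

For $n=1$ the stationary equation is an area preserving map, and our
problem is one of splitting of separatrices. The inner equation, which
we also use, was introduced in that theory by Lazutkin; see
\cite{Gel99,MSS11,BM12,BGM26}. The quadratic case is the H\'enon map
\cite{GS01,GB08}, for which the constant was shown to be nonzero by
positivity in the Borel plane; Section \ref{s.inner} extends this idea
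to real powers. For the cubic chain, formal exponential asymptotics and
accurate numerics can be found in \cite{LKC25,KAS26}. Thus for $n=1$
and polynomial nonlinearities our results overlap with an existing
theory. For $n\geq2$ we know of no earlier lower bound on the barrier
near the continuous limit, and of no proof of the exact count or of the
uniqueness of the ground state in that regime.

Section \ref{Main} contains the statements. In Section \ref{LS} we
reduce the problem to two assumptions on an approximate profile. In
Section \ref{App} we construct the profile, check the assumptions and
complete the proofs.

\section{Main result.}\label{Main}

Consider the equation
\begin{equation}\label{DNLS}
\im\dot\psi_l=-(\Delta_\mu\psi)_l-|\psi_l|^{2p}\psi_l,\qquad
l\in\ZZ^n,\quad n\geq1,\quad p>0,\quad (n-2)p<2,
\end{equation}
where $(\Delta_\mu\psi)_l=\mu^{-2}\sum_{|m-l|=1}(\psi_m-\psi_l)$. We put
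$q=2p+1$ and $\alpha=1/p$, so that $q\alpha=\alpha+2$. A breather
$e^{\im\omega t}\psi$, $\omega>0$, corresponds to a solution of
\begin{equation}\label{stat}
-\Delta_\mu\psi+\omega\psi=|\psi|^{2p}\psi .
\end{equation}
With $\inter{\psi,\varphi}=\mu^n\sum_l\psi_l\bar\varphi_l$, the
Hamiltonian, the squared norm and the action are
\[
H_d=\inter{-\Delta_\mu\psi,\psi}-\frac{\mu^n}{p+1}\sum_l|\psi_l|^{2p+2},
\qquad N_d=\inter{\psi,\psi},\qquad S=H_d+N_d .
\]
The sequence $\omega^{\alpha/2}\psi$ solves \eqref{stat} if and only if
$\psi$ solves it with frequency $1$ and mesh $\mu\sqrt\omega$. So we
take $\omega=1$ unless otherwise stated.

We recall from \cite{BL83,Wei85,Kwo89} that $-\Delta Q+Q=Q^q$ has a
unique positive radial solution vanishing at infinity, and that
$Q\leq Ce^{-|x|}$. The operator $L=1-\Delta-qQ^{2p}$ has one simple
negative eigenvalue, its kernel is spanned by the $\partial_jQ$, and the
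rest of its spectrum is positive and separated from $0$. Let $Q_1$ be
the even $H^2$ solution of $LQ_1=\frac1{12}\sum_j\partial_j^4Q$. Let
$\rho$ be the blow up time of
\begin{equation}\label{rho}
J''+\frac{n-1}tJ'=J^q-J,\qquad J(0)=Q(0),\quad J'(0)=0 .
\end{equation}
We will see that $\rho<\infty$; for $n=1$ one has $\rho=\pi/(2p)$.

\begin{definition}
Put $A=1-\Delta_\mu$. We denote by $\Q_\mu$ the space of real $\ell^2$
sequences with $\nq\psi^2=\inter{A\psi,\psi}$, and we write
$\|\psi\|_*=\nq\psi+\sup_l|\psi_l|$. For a function $f$ on $\RR^n$ and
$a\in\RR^n$, the sample $f[a]$ is the sequence $f(\mu(l+a))$.
\end{definition}

\begin{theorem}\label{main}
Let $n,p$ be as in \eqref{DNLS}. There are $\epsilon_1>0$ and a constant
$\Theta_p>0$, the latter depending only on $p$, with the following
property. Put
\begin{equation}\label{B}
B(\mu)=\Theta_p\,(\rho\mu)^{\frac{n-1}2}\,\mu^{-1-\frac2p}\,
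e^{-2\pi\rho/\mu}.
\end{equation}
For $\mu$ small, equation \eqref{stat} with $\omega=1$ has positive
solutions $\psi^\sigma$, $\sigma\in\{0,1\}^n$, invariant under the
reflections $l_j\mapsto-l_j-\sigma_j$, such that:
\begin{itemize}
\item[(a)] every real solution with $\inf_a\nq{\psi-Q[a]}<\epsilon_1$ is
a lattice translate of exactly one $\psi^\sigma$;
\item[(b)] $\|\psi^\sigma-(Q+\mu^2Q_1)[\sigma/2]\|_*\leq C\mu^3$;
\item[(c)] $S(\psi^\sigma)-S(\psi^0)=(|\sigma|+o(1))B(\mu)$ as
$\mu\to0$, where $|\sigma|=\sum_j\sigma_j$;
\item[(d)] $L_\sigma=A-q(\psi^\sigma)^{2p}$ is invertible and has
exactly $1+|\sigma|$ negative eigenvalues. Its $n$ eigenvalues closest
to zero are
\[
\nu_j=\big((-1)^{\sigma_j}+o(1)\big)
\frac{\pi^2B(\mu)}{\mu^2\|\partial_1Q\|_{L^2}^2},\qquad j=1,\dots,n .
\]
\end{itemize}
\end{theorem}

We next fix the norm, as in \cite{BP10}. For $p<2/n$, define $\omega_c$
by requiring that $\psi_c(x)=\omega_c^{\alpha/2}Q(\sqrt{\omega_c}\,x)$
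have unit $L^2$ norm.

\begin{theorem}\label{t.gs}
Let $0<p<2/n$. For $\mu$ small, \eqref{stat} has solutions
$\varphi^\sigma$, $\sigma\in\{0,1\}^n$, with $N_d=1$ and
$\omega=\omega_c+O(\mu^2)$, such that
\begin{gather*}
\|\varphi^\sigma-\psi_c[\sigma/2]\|_*\leq C\mu^2,\\
H_d(\varphi^\sigma)-H_d(\varphi^0)=(|\sigma|+o(1))\,
\omega_c^{\alpha+1-n/2}B(\mu\sqrt{\omega_c}).
\end{gather*}
Up to phases and lattice translations, the ST mode $\varphi^0$ is the
only minimizer of $H_d$ among complex sequences with $N_d=1$.
\end{theorem}

\begin{theorem}\label{t.jw}
In Theorem \ref{main}, assume that $2p$ is an integer. Then both
$N_d(\psi^\sigma)-N_d(\psi^0)$ and $H_d(\psi^0)-H_d(\psi^\sigma)$ are
equal to $(|\sigma|+o(1))\,\pi\rho\,\mu^{-1}B(\mu)$.
\end{theorem}

\subsection{Comments.}

\begin{enumerate}
\item By (a), the modes of \cite{BP10} are the $\varphi^\sigma$. Since
$Q_1\neq0$, (b) shows that $\psi^\sigma-Q[\sigma/2]$ is exactly of order
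$\mu^2$, both in the energy norm and in the sup norm.

\item For $p=1$ and $n\leq3$, the power and the Hamiltonian of
\cite{JW16} are $\mu^{2-n}N_d$ and $\mu^{4-n}H_d$. Hence Theorem
\ref{t.jw} proves the inequalities conjectured there (Conjecture 2 of
the arXiv version): at equal frequency, the off-site states have larger
power and smaller Hamiltonian than the on-site state, by exponentially
small amounts.

\item All the P and H modes are linearly unstable. Indeed, the
linearized equation is $\ddot u=-L_-L_\sigma u$, where
$L_-=A-(\psi^\sigma)^{2p}$ has the positive ground state $\psi^\sigma$.
Let $\sigma_j=1$. On the sequences which are odd under the $j$-th
reflection and even under the others, $L_-$ is positive definite, while
$L_\sigma$ has the eigenvalue $\nu_j<0$ (see Section \ref{LS}). So
$L_-^{1/2}L_\sigma L_-^{1/2}$, a compact perturbation of $A^2$, has a
negative eigenvalue. For $n=p=1$, $\nu_1$ is of order
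$\mu^{-5}e^{-\pi^2/\mu}$, which agrees with the order of the squared
growth rate in \cite{LKC25,KAS26}.

\item The classification (a) does not concern solutions with several
bumps. The constant $\Theta_p$ is eight times the integral \eqref{Ip};
we have no closed form for it.
\end{enumerate}

\section{The Lyapunov--Schmidt reduction.}\label{LS}

We let $\Delta_\mu$ and $A$ act also on functions on $\RR^n$, through
the translations by $\pm\mu e_j$. Suppose that for each small $\mu$ we
are given a smooth positive function $U$, even in each variable. Put
\[
R=AU-U^q,\qquad M_j(a)=\inter{R[a],(\partial_jU)[a]},\qquad
\varepsilon=e^{-4\rho/\mu}.
\]
We assume that, as $\mu\to0$:
\begin{itemize}
\item[i.] $|\partial^\beta U|\leq CU$ for $|\beta|\leq2$; for every $k$,
$U\to Q$ in $H^k$ and $\|R\|_{H^k}\leq C_k\varepsilon$;
\item[ii.] $M_j(a)=\frac{\pi}{2\mu}B(\mu)\,(\sin2\pi a_j+o(1))$ in the
$C^1$ norm, with $B$ given by \eqref{B} for some $\Theta_p>0$.
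\end{itemize}
Notice that $\varepsilon^2=o(B)$.

Two elementary tools will be used. First,
$\|f[a]\|_*\leq C\|f\|_{H^{n+1}}$, and $\inter{f[a],g[a]}\to\int fg$,
uniformly in $a$ and for real $f,g$ bounded in $H^{n+1}$. Second, let
$\Psi$ be the piecewise affine interpolation of $\psi$ on the standard
subdivision of each cell into $n!$ simplices. Each simplex has one edge
in each coordinate direction, so that, as in \cite{BP10},
\begin{equation}\label{fem}
\int|\nabla\Psi|^2=\inter{-\Delta_\mu\psi,\psi},\qquad
\int|\Psi|^r\asymp\mu^n\sum_l|\psi_l|^r .
\end{equation}
Thus the Sobolev and Gagliardo--Nirenberg inequalities hold in $\Q_\mu$
uniformly in $\mu$.

\begin{theorem}\label{t.ls}
Under assumptions i and ii there exist positive solutions $\psi^\sigma$,
with the symmetries and the properties (a), (c), (d) of Theorem
\ref{main}, such that $\nq{\psi^\sigma-U[\sigma/2]}\leq C\varepsilon$.
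\end{theorem}

\begin{proof}
The scheme is that of \cite{FW86}. Let $f(u)=|u|^{2p}u$,
$E(u)=Au-f(u)$ and $Z_j=(\partial_jU)[a]$. By the Sobolev inequality,
$E:\Q_\mu\to\Q_\mu^*$ is $C^1$, and on bounded sets $E'$ has a modulus
of continuity independent of $\mu$. We have
\begin{equation}\label{EZ}
E(U[a])=R[a],\qquad E'(U[a])Z_j=(\partial_jR)[a].
\end{equation}

{\it The range equation.} By \cite[Corollary 1.2]{NT21}, for a bounded
uniformly continuous potential the spectral projection of the sampled
Schr\"odinger operator on a bounded interval converges in norm, after an
isometric embedding in $L^2$, to that of the continuous operator,
provided the endpoints are outside the spectrum of the latter. We may
take $a\in[0,1]^n$, and then $U[a]^{2p}-Q[0]^{2p}\to0$ uniformly. Hence
$E'(U[a])$ has one eigenvalue below $-c$, it has $n$ eigenvalues tending
to $0$, and the rest of its spectrum is above $c>0$. Moreover
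$\inter{Z_i,Z_j}\to\delta_{ij}\|\partial_1Q\|_{L^2}^2$. By \eqref{EZ},
the compression of $E'(U[a])$ to the orthogonal complement of the $Z_j$
has a uniformly bounded inverse in $\ell^2$. Since $E'(U[a])-A$ is
bounded, the inverse is also bounded from $\Q_\mu^*$ to $\Q_\mu$.

By the Implicit Function Theorem there is $\epsilon_0>0$, independent of
$\mu$ and $a$, such that
\begin{equation}\label{range}
E(U[a]+w)=\sum_jc_jZ_j,\qquad \inter{w,Z_j}=0
\end{equation}
has a unique solution $(w,c)$ with $\nq w\leq\epsilon_0$. It is $C^1$ in
$a$, and $\nq w+|c|\leq C\varepsilon$. In particular
$\sup|w_l|\leq C\mu^{-n/2}\varepsilon\to0$. We write $u(a)=U[a]+w$.

{\it The reduced equation.} For numbers $0<U\leq C$ and $|w|\leq1$, by
separating the cases $|w|\leq U/2$ and $|w|>U/2$ one finds
\begin{gather*}
U|f(U+w)-f(U)-f'(U)w|+U^2|f'(U+w)-f'(U)-f''(U)w|\leq Cw^2,\\
U|f'(U+w)-f'(U)|\leq C|w| .
\end{gather*}
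The second line, \eqref{EZ} and $|Z_j|\leq CU[a]$ give
$E'(u)Z_j=O(\varepsilon)$ in $\ell^2$. Differentiating \eqref{range} we
get $\nq{\partial_aw}\leq C\varepsilon$. Now $u(a)$ solves \eqref{stat}
if and only if all the functions
\begin{align*}
\beta_j(a):=\inter{E(u),Z_j}={}&M_j(a)+\inter{w,(\partial_jR)[a]}\\
&-\inter{f(u)-f(U[a])-f'(U[a])w,Z_j}
\end{align*}
vanish. By the same inequalities, the last two terms are
$O(\varepsilon^2)$ in $C^1$. Therefore
\begin{equation}\label{beta}
\beta_j=\frac{\pi B}{2\mu}\big(\sin2\pi a_j+r_j(a)\big),\qquad
\|r_j\|_{C^1}\to0 .
\end{equation}
By uniqueness in \eqref{range}, $\beta_j$ is $\ZZ^n$-periodic and odd in
$a_j$. So $r_j$ vanishes for $a_j\in\frac12\ZZ$, whence
$|r_j|\leq o(1)|\sin2\pi a_j|$. The common zeros of the $\beta_j$ are
thus exactly the points of $\frac12\ZZ^n$.

Put $\psi^\sigma=u(\sigma/2)$; its symmetries follow from uniqueness. A
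nonzero $\ell^2$ sequence has at most one center of symmetry, so
different $\psi^\sigma$ are not translates of each other. The negative
part of $\psi^\sigma$ satisfies $\psi_-\leq|w|$ and
$N_d(\psi_-)\leq\mu^n\sum\psi_-^{2p+2}$, hence it vanishes. Then
\eqref{stat} gives $\psi^\sigma>0$.

{\it Proof of (a).} Let $\psi$ be a solution with
$\nq{\psi-Q[a_0]}<\epsilon_1$, and let $a$ minimize $N_d(\psi-U[a])$.
Then $w=\psi-U[a]$ is orthogonal to the $Z_j$, and
\[
\|Q(\cdot+\mu a)-Q(\cdot+\mu a_0)\|_{L^2}\leq2\epsilon_1+o(1).
\]
If $\epsilon_1$ is small, so is $\mu|a-a_0|$, and
$\nq w\leq\epsilon_0$. Hence $\psi=u(a)$ and $a\in\frac12\ZZ^n$.

{\it Proof of (c).} It suffices to integrate
\[
\partial_{a_j}S(u(a))=2\inter{E(u),\mu Z_j+\partial_{a_j}w}
=\pi B\,(\sin2\pi a_j+o(1)).
\]

{\it Proof of (d).} Take $a=\sigma/2$. Since $L_\sigma-E'(U[a])\to0$ in
norm, only the $n$ small eigenvalues have to be determined. The operator
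$L_\sigma$ commutes with the reflections, and $Z_j$ is odd under the
$j$-th one and even under the others. So the projection
$Y_j=Z_j+o(1)$ of $Z_j$ on the small eigenspaces is an eigenvector, with
the same parities. Differentiating \eqref{range} where $c=0$ and
multiplying by $Y_j$, we get
\[
\nu_j\inter{\mu Z_j+\partial_{a_j}w,Y_j}
=(\partial_{a_j}c_j)\inter{Z_j,Y_j},\qquad
\partial_{a_j}c_j=\partial_{a_j}\beta_j/N_d(Z_j).
\]
Together with \eqref{beta}, this gives the formula for $\nu_j$.
\end{proof}

\section{Application to the DNLS breathers}\label{App}

It remains to produce a function $U$ which satisfies i and ii. We write
$x=\xi+\im\eta\in\CC^n$, $x^2=\sum x_j^2$, and
\[
s(x)=\frac{x^2+\rho^2}{2\rho},\qquad d(x)=\min(1,|s(x)|),\qquad
c_0=(\alpha(\alpha+1))^{\alpha/2}.
\]
On the tube $|\eta|<\rho$ the function $d$ is Lipschitz, and
\begin{equation}\label{res}
\Re s\geq\frac{|\xi|^2}{2\rho}+\frac{\rho-|\eta|}2,\qquad
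\Im s=\frac{\xi\cdot\eta}\rho .
\end{equation}

\subsection{The ground state in the complex domain}

\begin{proposition}\label{p.Q}
One has $\rho<\infty$, and $Q$ extends to a holomorphic function without
zeros on $|\eta|<\rho$. On this tube
\begin{equation}\label{Qbound}
|Q(x)|\asymp d(x)^{-\alpha}Q(\xi),\qquad
s(x)^\alpha Q(x)\to c_0\quad\text{as } s(x)\to0 .
\end{equation}
In particular $|\partial^\beta Q|\leq C_\beta Q$ on $\RR^n$.
\end{proposition}

The proof needs two lemmas. Let $\Pc$ be the cone of complete Bernstein
functions: the functions $b$ holomorphic on
$\CC_*=\CC\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, with
$\Im b(z)\Im z\geq0$. We use the following consequences of the
Nevanlinna representation \cite[Chapters 6, 7]{SSV12}.
\begin{itemize}
\item[(P1)] $\Pc$ is closed under geometric means and under pointwise
limits on $(0,\infty)$. Such limits are locally uniform on $\CC_*$, and
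$\{b\in\Pc:b(1)=1\}$ is compact.
\item[(P2)] A nonzero $b\in\Pc$ is positive and nondecreasing on
$(0,\infty)$. If $\arg z=-\theta\in(-\pi,0]$, then
$-\theta\leq\arg b(z)\leq0$, and $|b(z)|\asymp b(|z|)$ locally uniformly
in $\theta$.
\item[(P3)] If $f$ is holomorphic on $\CC_*$, real on $(0,\infty)$, and
$\Im f(z)\Im z\geq0$, then
$\frac{f(z)-f(1)}{z-1}=c+\int_{[0,\infty)}\frac{d\nu(t)}{z+t}$ with
$c,\nu\geq0$. If this quotient is not zero, its reciprocal is in $\Pc$.
\end{itemize}
For $b\in\Pc\setminus\{0\}$ and $0<z<1$, define
\begin{equation}\label{Vr}
V=\sqrt{(1-z)b},\qquad r=\frac1{2p}\int_z^1\frac{dz'}{z'V(z')},\qquad
g=\frac Vr .
\end{equation}
For the right choice of $b$ we will have $z=(Q(r)/Q(0))^{2p}$ and
$V=-Q'/Q$. Putting $z_\lambda=1-\lambda(1-z)$, we can write
\[
r=\sqrt{1-z}\,m(z),\qquad
m(z)=\frac1{2p}\int_0^1
\frac{d\lambda}{z_\lambda\sqrt{\lambda\,b(z_\lambda)}} ,
\]
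where $m$ is holomorphic on $\CC_*$ and positive on $(0,\infty)$. So
$r^2$ is holomorphic on $\CC_*$. It maps $(0,\infty)$ decreasingly onto
$(-\rho_b^2,\infty)$, where
$\rho_b=\frac1{2p}\int_1^\infty z^{-1}((z-1)b)^{-1/2}dz<\infty$.

\begin{lemma}\label{l.univ}
The function $g$ belongs to $\Pc$. The function $r^2$ is injective on
$\CC_*$, and its range contains the square of every point of the strip
$|\Im r|<\rho_b$. For $\Im z<0$, the point $r$ lies in the open first
quadrant and $\Re V>0$.
\end{lemma}

\begin{proof}
Continue $V$ and $r$ to $z=e^{u-\im\theta}$, $0<\theta<\pi$. Since
$0<\arg(1-z)<\pi-\theta$, (P2) gives
\begin{equation}\label{argV}
-\frac{\pi-\theta}2\leq\arg\frac1V\leq\frac\theta2,\qquad
\partial_ur=-\frac1{2pV},\qquad\partial_\theta r=\frac{\im}{2pV}.
\end{equation}
Thus $\Re(1/V)>0$. Hence $r$ is an injective function of $u-\im\theta$
on this convex domain, $\Im r$ increases with $\theta$, and $\Re r$
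decreases with $u$. At $\theta=0$ one has $\Im r\geq0$, so $\Im r>0$ for
$\theta>0$. By (P2), for fixed $\theta$ we have $r\to\im\rho_b$ as
$u\to+\infty$ and $\Re r\to+\infty$ as $u\to-\infty$. So $\Re r>0$.

Therefore $r^2$ maps the lower half plane injectively into the upper
one, and by symmetry it is injective on $\CC_*$. Applying (P3) to $-r^2$
we get $m^{-2}\in\Pc$, and then $g=(b\,m^{-2})^{1/2}\in\Pc$.

Finally, fix $x_0>0$. For each $\theta\in[0,\pi)$ the curve $u\mapsto r$
meets the line $\Re r=x_0$ once, at a height which is continuous in
$\theta$ and vanishes at $\theta=0$. By \eqref{argV} this height is at
least $\rho_b-x_0\tan\frac{\pi-\theta}2$. So it takes every value in
$[0,\rho_b)$.
\end{proof}

\begin{lemma}\label{l.fix}
There is $b\in\Pc\setminus\{0\}$ such that $Q(r(z))^{2p}=Q(0)^{2p}z$ for
$0<z<1$. Moreover $V\to1$ as $z\to0$, and $V^2\sim-Q(0)^{2p}z/(p+1)$ as
$z\to+\infty$.
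\end{lemma}

\begin{proof}
Given $b$, put
\[
\bar g(z)=\alpha\int_0^1\lambda^{\alpha-1}g(\lambda z)\,d\lambda,\qquad
(\T b)(z)=\bar g(1)-\frac{\bar g(z)-\bar g(1)}{z-1}.
\]
By Lemma \ref{l.univ}, $\bar g\in\Pc$. By (P3) and
$\T b(0^+)=\bar g(0^+)\geq0$, also $\T b\in\Pc$. The map $\T$ is
homogeneous of degree one, and it is continuous by (P1) and dominated
convergence. By the Schauder--Tychonoff theorem, the map
\[
b\mapsto\frac{(1-t)_++(n-1)\T b}{\max(1,t)},\qquad t=(n-1)(\T b)(1),
\]
has a fixed point in $\{b\in\Pc:b(1)=1\}$. Thus $b=\epsilon+k\T b$,
where either $\epsilon>0$ and $k=n-1$, or $\epsilon=0$ and
$0<k\leq n-1$. Multiplying by $1-z$ we get
\begin{equation}\label{energy}
V^2=\epsilon+k\bar g-\frac P{p+1},\qquad
P:=(p+1)(\epsilon+k\bar g(1))z .
\end{equation}
Apply $1+pz\partial_z$, which sends $\bar g$ to $g$, and take $r$ as the
independent variable. The result is
\begin{equation}\label{ric}
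V'=V^2-\epsilon-\frac krV+P,\qquad P'=-2pVP .
\end{equation}
So $u=P^{1/(2p)}$ is a positive solution of
$u''+\frac kru'-\epsilon u+u^q=0$ on $(0,\infty)$, with $u'(0)=0$, which
decreases to zero.

The case $\epsilon=0$ is excluded by the classical Pohozaev argument.
Indeed, in that case $-r^ku'\geq r^{k+1}u^q/(k+1)$. Hence
$u\leq Cr^{-\alpha}$, and $|u'|\leq Cr^{-\alpha-1}$ along a sequence
$r\to\infty$. Since $k-1<2\alpha$, the function
\[
r^{k+1}\Big(u'^2+\frac{u^{q+1}}{p+1}\Big)+(k-1)r^kuu'
\]
tends to zero along this sequence. But it vanishes at $r=0$, and its
derivative is $\frac{2-(k-1)p}{p+1}r^ku^{q+1}>0$.

So $\epsilon>0$. Replacing $b$ by $b/\epsilon$ we may take $\epsilon=1$,
and then $u=Q$ by uniqueness. As $z\to0$ we have $g=V/r\to0$, so $V\to1$
by \eqref{energy}. For $z>1$ we have $V^2<0<\bar g$, so \eqref{energy}
gives $|V|^2\leq Cz$. Then $g$ and $\bar g$ are $O(\sqrt z)$ at
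infinity, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.Q}]
Take $b$ from Lemma \ref{l.fix}. By Lemma \ref{l.univ}, $z$ is a
holomorphic function of $r^2$ for $|\Im r|<\rho_b$, with values in
$\CC_*$. So $Q(0)z^{1/(2p)}$ extends the radial profile to this strip,
without zeros. The function $Q(\im t)$ solves \eqref{rho} and blows up
at $\rho_b$, hence $\rho_b=\rho$. If $x^2=r^2$ with $\Re r\geq0$, then
$|\Im r|\leq|\eta|$ and $0\leq|\xi|-\Re r\leq|\eta|$. As $V$ is bounded
on the real axis, it is enough to prove \eqref{Qbound} in the variable
$r$, for $\Re r\geq0$ and $0\leq\Im r<\rho$.

By \eqref{Vr} and Lemma \ref{l.fix}, at $r=\im(\rho-\delta)$ we have
$\delta V\to\im\alpha$ and $\delta^2P\to\alpha(\alpha+1)$ as
$\delta\to0$. Put $r=\im(\rho-\delta\tau)$. In the variable $\tau$, the
system \eqref{ric} for $(\delta V,\delta^2P)$ tends to
$\im V_\tau=V^2+P$, $\im P_\tau=-2pVP$, which has the solution
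$(\im\alpha/\tau,\alpha(\alpha+1)/\tau^2)$. Continuous dependence along
the half circle $|\tau|=1$, $\Re\tau\geq0$ gives
$Q\sim c_0(\rho+\im r)^{-\alpha}$ as $r\to\im\rho$. This proves the limit
in \eqref{Qbound}. It also proves the bounds for $\Re r\leq x_0$, with
$x_0$ small.

As $r\to+\infty$, $(V,P,1/r)$ tends to the equilibrium $(1,0,0)$ of
\eqref{ric}. By continuous dependence along vertical segments, $V\to1$
uniformly in the strip. This gives the bounds for $\Re r\geq x_1$, with
$x_1$ large. They extend to $x_0\leq\Re r\leq x_1$ because $\Re V>0$, so
that $|Q|$ decreases along horizontal lines.
\end{proof}

\subsection{The approximate profile}

Put $K=2\pi-p/q$. Fix $T\in(K,2\pi)$ and an even function
$\chi\in C_c^\infty(-T,T)$, with $0\leq\chi\leq1$ and
$\{\chi=1\}=[-K,K]$. These choices depend only on $p$. Let $\Phi$ be the
Fourier multiplier with symbol $\prod_j\chi_\mu(\kappa_j)$, where
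\[
\chi_\mu(\kappa)=\pi^{-1/2}\int\chi(\mu\kappa')
e^{-(\kappa-\kappa')^2}d\kappa' .
\]
Its kernel is $\prod_j\mu^{-1}\check\chi(y_j/\mu)e^{-y_j^2/4}$, with
$\check\chi$ the inverse Fourier transform of $\chi$. For
$0<\delta\leq\rho/2$, let $\D_\delta$ be the tube
$|\eta|\leq\rho-\delta$. Convolution operators act on each slice
$\eta={\rm const}$.

\begin{proposition}\label{p.U}
There is $\Lambda\geq1$ such that, for $\mu$ small, there exists a
holomorphic function $U=Q(1+v)$ on $\D_{\Lambda\mu}$, real on $\RR^n$
and even in each variable, with
\begin{gather}
|v|\leq\min\big\{\tfrac12,\ C(\mu/d)^{3/2}(1+|\xi|)\big\},\label{v}\\
R=AU-U^q=(\Phi-1)U^q+R_0,\qquad
|R_0|\leq e^{-c\mu^{-3/2}}e^{-|\xi|/2}.\label{R}
\end{gather}
\end{proposition}

We first prove two linear estimates. Put $G=(1-\Delta)^{-1}$ and
$G_\mu=\Phi A^{-1}$. For $f$ continuous on $\D_\delta$ and holomorphic
inside, let
\[
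\|f\|_\gamma=\sup_{\D_\delta}\,d(x)^\gamma Q(\xi)^{-1-p}|f(x)| .
\]

\begin{lemma}\label{l.G}
Let $\gamma>2$ and $\|f\|_\gamma\leq1$. Then on $\D_\delta$, with
constants independent of $\delta$ and of small $\mu\leq\delta$,
\begin{align}
|Gf|+d\,|\nabla Gf|&\leq Cd^{2-\gamma}Q(\xi),\label{G1}\\
|(G_\mu-G)f|&\leq C\big[(\mu/d)^{3/2}+\mu^2\Omega(\xi)\big]
d^{2-\gamma}Q(\xi),\label{G2}
\end{align}
where $\Omega(\xi)=(1+|\xi|)e^{C\mu^{3/2}|\xi|}$.
\end{lemma}

\begin{proof}
We say that a family of entire functions $k$ has width
$\lambda\in(0,1]$ if, for every $N$,
\[
|k(z)|\leq C_N\lambda^{-n}(1+|z|/\lambda)^{-N}e^{-N|z|}\qquad
\text{for }|\Im z|\leq N\lambda .
\]
In $k*f(x)=\int k(x-y)f(y)dy$, move the contour to
$\Im y=(1-\lambda)\eta$. There $d(y)\geq c\lambda$ by \eqref{res}, so
$d(x)+\lambda\leq Cd(y)(1+|x-y|/\lambda)$. Moreover
$Q(\Re y)\leq e^{C|x-y|}Q(\xi)$. Hence
\begin{equation}\label{conv}
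|k*f(x)|\leq C(d(x)+\lambda)^{-\gamma}Q(\xi)^{1+p}.
\end{equation}

Let $g_t$ and $k_t$ be the kernels of $e^{t\Delta}$ and
$\Phi e^{t\Delta_\mu}$, for $t\leq1$. Clearly $g_t$ and
$\sqrt t\,\nabla g_t$ have width $\sqrt t$. We claim that $k_t$ has
width $\mu$ for $0\leq t\leq\mu^2$, and that $t\mu^{-2}(k_t-g_t)$ has
width $\sqrt t$ for $t\geq\mu^2$.

The kernels are tensor products, so we may take $n=1$. The symbol of
$k_t$ is $\chi_\mu e^{-ta_\mu}$, with
$a_\mu=4\mu^{-2}\sin^2(\mu\kappa/2)$. On a strip $|\Im\kappa|\leq N$ we
have $\chi_\mu^{(j)}=O(\mu^j)$ and $\Re a_\mu\geq-C$, and moreover:
\begin{itemize}
\item for $|\mu\kappa|\geq T$, $\chi_\mu$ and its derivatives are
$O(e^{-c|\kappa|^2})$;
\item for $|\mu\kappa|\leq T$, $\Re a_\mu\geq c|\kappa|^2-C$;
\item for $|\mu\kappa|\leq5$, $\chi_\mu-1=O(e^{-c/\mu^2})$ and
$a_\mu-\kappa^2=O(\mu^2\kappa^4)$, with the corresponding bounds on the
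derivatives (note that $K>5$).
\end{itemize}
Let $\lambda=\max(\mu,\sqrt t)$. As functions of $\lambda\kappa$, the
symbol and all its derivatives are therefore
$O(e^{-c|\lambda\kappa|^2})$. For $t\geq\mu^2$, the difference with
$e^{-t\kappa^2}$ gains a factor $\mu^2/t$. This follows from the third
item if $|\mu\kappa|\leq5$, and from
$1\leq(\mu^2/t)|\lambda\kappa|^2$ otherwise. Shifting the Fourier
integral to $\Im\kappa=\pm N$ and integrating by parts proves the claim.

Now write
\begin{align*}
Gf&=\int_0^1e^{-t}g_t*f\,dt+e^{-1}g_1*Gf,\\
G_\mu f&=\int_0^1e^{-t}k_t*f\,dt+e^{-1}k_1*A^{-1}f .
\end{align*}
By \eqref{conv} the first integral satisfies \eqref{G1}. The difference
of the two integrals is bounded by $CQ(\xi)$ times
\[
\int_0^\infty(\mu^2/t)^{3/4}(d+\sqrt t)^{-\gamma}dt
=C\mu^{3/2}d^{1/2-\gamma}.
\]
On $\RR^n$ we have $(1-\Delta)(CQ-Q^{1+p})\geq pQ^{1+p}$ for $C$ large,
so $|Gf|\leq CQ$ there. The convolution of $Gf$ with a kernel of width
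$1$ can be computed on the real contour, and is thus $O(Q(\xi))$ on
$\D_\delta$. This completes the proof of \eqref{G1}. It also shows that
both convolutions on the right of
\[
k_1*A^{-1}f-g_1*Gf=(k_1-g_1)*Gf
+A^{-1}\big[((\Delta_\mu-\Delta)k_1)*Gf\big]
\]
are $O(\mu^2Q(\xi))$.

Since $A^{-1}$ preserves positivity, it remains to prove that
$A^{-1}Q\leq C\Omega Q$ on $\RR^n$. For
$\mu^{3/2}\leq\epsilon\leq\frac12$, the inequality $\Delta Q\leq Q$ and
Taylor's formula give
$AQ^{1-\epsilon}\geq(\epsilon-C\mu^2)Q^{1-\epsilon}$. So
$A^{-1}Q\leq C\epsilon^{-1}Q^{1-\epsilon}$. At a given point $\xi$,
choose $\epsilon=\mu^{3/2}+1/(3+|\xi|)$ and use $Q\geq ce^{-C|\xi|}$.
\end{proof}

From now on $\gamma=\alpha+\frac72$. Let $X_\delta$ be the space of the
functions with $\|f\|_\gamma<\infty$ which are real on $\RR^n$ and even
in each variable.

\begin{lemma}\label{l.inv}
The operator $1-qQ^{2p}G$ is invertible on $X_\delta$, and its inverse
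is bounded uniformly in $\delta$.
\end{lemma}

\begin{proof}
By \eqref{Qbound}, \eqref{G1} and the Arzel\`a--Ascoli theorem,
$Q^{2p}G$ is compact. If $f=qQ^{2p}Gf$, then $Gf$ is an even element of
$\ker L$, so $f=0$. Thus the operator is invertible.

Suppose that there are $f_k\in X_{\delta_k}$ with $\|f_k\|_\gamma=1$ and
$\|f_k-qQ^{2p}u_k\|_\gamma\to0$, where $u_k=Gf_k$. By \eqref{Qbound} and
\eqref{G1} there is a bounded sequence $x_k\in\D_{\delta_k}$ with
\[
|u_k(x_k)|\geq c\,d_k^{2-\gamma},\qquad d_k=d(x_k).
\]
By the gradient bound, such an inequality persists at the points of the
tube within distance $c'd_k$ of $x_k$. Hence the limits below, taken
along subsequences, are not zero.

If $d_k\geq c>0$, then $u_k$ converges in the interior of the limiting
tube to a holomorphic function whose restriction to $\RR^n$ is an even
element of $\ker L$. This is impossible.

If $d_k\to0$, then by \eqref{res} $x_k\to\im\rho e$, with $e$ a real
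unit vector, and $s(x_k)/d_k\to\tau_0$ with $\Re\tau_0\geq0$. On the
half space $e\cdot\Im z<0$ we have
$s(x_k+d_kz)/d_k\to\tau:=\tau_0+\im e\cdot z$, and
$d_k^{\gamma-2}u_k(x_k+d_kz)$ converges locally uniformly to a function
$u$ with $|u|\leq C|\tau|^{-\alpha-3/2}$. By Liouville's theorem on the
hyperplanes $\tau={\rm const}$, $u$ depends only on $\tau$. By
\eqref{Qbound} it solves $u''=(\alpha+1)(\alpha+2)\tau^{-2}u$. So $u$ is
a combination of $\tau^{-\alpha-1}$ and $\tau^{\alpha+2}$, and the bound
forces $u=0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.U}]
We need a spatial cutoff in order to keep $U$ away from zero. Let
$\zeta$ be the convolution of $g_1$ with the characteristic function of
the ball of radius $\mu^{-3/2}$. On the tube,
\[
|\zeta|\leq C\min(1,e^{\mu^{-3/2}-|\xi|}),\qquad
|1-\zeta|\leq C\min(1,e^{|\xi|-\mu^{-3/2}}).
\]
Hence the product of $|\zeta|$ and the square bracket in \eqref{G2} is
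at most $C\varrho$, where
\[
\varrho=(\mu/d)^{3/2}+\min\{\mu^2(1+|\xi|),\mu^{1/2}\}.
\]
On $\D_{\Lambda\mu}$ we have $\varrho\leq C\Lambda^{-3/2}+\mu^{1/2}$ and
$\varrho\,Q(\xi)^p\leq C(\mu/d)^{3/2}$. Until $\Lambda$ is fixed, the
constants do not depend on it.

For $f\in X_{\Lambda\mu}$ put
\[
w=G_\mu(Q^q+f)-Q=(G_\mu-G)(Q^q+f)+Gf,\qquad v=\zeta w/Q .
\]
We solve $Q^q+f=Q^q(1+v)^q$, that is
\begin{align*}
(1-qQ^{2p}G)f={}&qQ^{2p}\big[\zeta(G_\mu-G)(Q^q+f)-(1-\zeta)Gf\big]\\
&+Q^q\big[(1+v)^q-1-qv\big].
\end{align*}
Apply Lemma \ref{l.G} to $f$ and, with the exponent $\alpha+2$, to
$Q^q$. On the ball $\|f\|_\gamma\leq M\mu^{3/2}$, $M\geq1$, we get
$|v|\leq CM\varrho$. As long as this is at most $\frac12$, the right
hand side has norm at most $C\mu^{3/2}$ at $f=0$, and its Lipschitz
constant on the ball is at most
\[
CM\sup\varrho+C\sup\big(Q(\xi)^p|1-\zeta|\big).
\]
Choose $M$ large, then $\Lambda$ large, then $\mu$ small. By Lemma
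\ref{l.inv} the contraction principle gives a solution, and \eqref{v}
holds.

The function $U=Q+\zeta w$ satisfies $U=G_\mu U^q-(1-\zeta)w$. This is
\eqref{R} with $R_0=-A((1-\zeta)w)$. The bound on $R_0$ follows from
$|w|\leq C\mu^{-\alpha}\Omega e^{-|\xi|}$ and
$|1-\zeta|\leq Ce^{(|\xi|-\mu^{-3/2})/4}$.
\end{proof}

\subsection{The inner equation}\label{s.inner}

We now study the limit of $U$ at distance $O(\mu)$ from a singularity.
If $f$ is holomorphic and $O(|\tau|^{-\beta})$ in a right half plane,
with $\beta>1$, then it is the Laplace transform of the continuous
function
$\hat f(t)=\frac1{2\pi\im}\int_{\Re\tau={\rm const}}e^{t\tau}f\,d\tau$,
and $\hat f=O(t^{\beta-1})$ as $t\to0$. For every $\beta>0$ we put
$\widehat{\tau^{-\beta}}=t^{\beta-1}/\Gamma(\beta)$. Products correspond
to convolutions on $(0,t)$.

\begin{definition}
A function $\phi$ is admissible if it is holomorphic in a right half
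plane, and there $\phi=c_0\tau^{-\alpha}(1+O(|\tau|^{-3/2}))$.
\end{definition}

\begin{proposition}\label{p.I}
Let $\phi$ be admissible, and assume that
\begin{equation}\label{inner}
4\sin^2(t/2)\,\hat\phi(t)=\chi(t)\,\widehat{\phi^q}(t)
\end{equation}
for $0<t<2\pi$. Then the number
\begin{equation}\label{Ip}
I_p=\int_K^{2\pi}(2\pi-t)\,\hat\phi(2\pi-t)\,(1-\chi(t))\,
\widehat{\phi^q}(t)\,dt
\end{equation}
does not depend on $\phi$, and $I_p>0$.
\end{proposition}

We split the proof into three lemmas.

\begin{lemma}\label{l.uniq}
If two admissible functions satisfy \eqref{inner} on $(0,t_1)$, with
$t_1\leq2\pi$, then they have the same $\hat\phi$ and the same
$\widehat{\phi^q}$ on this interval.
\end{lemma}

\begin{proof}
Let $u$ be their difference. The difference of the $q$-th powers is
$Wu$, with $W=(\alpha+1)(\alpha+2)\tau^{-2}+O(|\tau|^{-7/2})$. So
$4\sin^2(t/2)\hat u=\chi\,(\hat W*\hat u)$. The number
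$m=\sup_{t<t_0}t^{-\alpha-1/2}|\hat u|$ is finite, and
\[
m\leq\frac{(\alpha+1)(\alpha+2)+o(1)}{(\alpha+\frac32)(\alpha+\frac52)}\,m
\qquad\text{as }t_0\to0 .
\]
Hence $\hat u=0$ near $0$, and Gronwall's lemma gives the conclusion.
\end{proof}

\begin{lemma}\label{l.log}
There is $\ell\in C_c^\infty([0,\infty))$, with $\ell\geq0$ and
$\ell(0)=0$, such that the admissible function
\[
\phi_*(\tau)=c_0\tau^{-\alpha}\exp\int_0^\infty e^{-t\tau}\ell(t)\,dt
\]
satisfies \eqref{inner} on $(0,K)$.
\end{lemma}

\begin{proof}
By the product formula for the sine,
$t^2/(4\sin^2(t/2))=\sum\varsigma_kt^{2k}$ for $|t|<2\pi$, with
$\varsigma_0=1$ and $\varsigma_k>0$. We look for a formal solution of
\begin{equation}\label{formal}
\phi''=\sum_{k\geq0}\varsigma_k\partial_\tau^{2k}\phi^q,\qquad
\phi=c_0\tau^{-\alpha}F,\quad F=1+\sum_{j\geq1}F_j\tau^{-2j}.
\end{equation}

{\it Convergence.} The equation reads $F=\mathcal M(F^q)$, where
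$\mathcal M$ acts on the coefficients by
\[
\mathcal M_{ji}=\alpha(\alpha+1)\,\varsigma_{j-i}\,
\frac{\Gamma(\alpha+2j)}{\Gamma(\alpha+2i+2)},\qquad j\geq i\geq0 .
\]
Put $m_i=(\alpha+2i)(\alpha+2i+1)$ and
$w_j=\prod_{0\leq i<j}\min(\epsilon,T^2/m_i)$. Since
$w_{i+j}\leq w_iw_j$, the norm $\sum|F_j|w_j$ defines a Banach algebra.
The $i$-th column of $\mathcal M$ has weighted sum
\[
C_i=\sum_j\mathcal M_{ji}\frac{w_j}{w_i}
=\frac{m_0}{m_i}\sum_{k\geq0}\varsigma_k
\prod_{l=i}^{i+k-1}\min(\epsilon m_l,T^2).
\]
The last sum is bounded uniformly in $i$, and for fixed $i$ it tends to
$1$ as $\epsilon\to0$. Hence
\[
\|\mathcal M1-1\|\to0,\qquad
q\sup_{i\geq1}C_i\to\frac{qm_0}{m_1}=\frac{\alpha+1}{\alpha+3}<1 .
\]
So for $\epsilon$ small $F\mapsto\mathcal M(F^q)$ is a contraction of a
small ball around $1$ in the set of series with constant term $1$. Its
fixed point has a logarithm $h=\sum_{j\geq1}h_j\tau^{-2j}$ in the
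algebra. As $w_j\geq cT^{2j}/\Gamma(\alpha+2j)$, the series
$\hat h=\sum h_jt^{2j-1}/(2j-1)!$ converges for $|t|<T$.

{\it Positivity.} The series $P=\phi^{2p}=m_0\tau^{-2}e^{2ph}$ is a
formal coordinate in $\RR[[\tau^{-2}]]$. So we can write
$(\phi'/\phi)^2=\sum_{j\geq1}H_jP^j$. Differentiating, we find
\begin{equation}\label{Hj}
(\log\phi)''=\sum_jpjH_jP^j,\qquad
(\phi^\beta)''=\beta\phi^\beta\sum_j(\beta+pj)H_jP^j .
\end{equation}
Use the second formula repeatedly in \eqref{formal}, and compare the
coefficients of $\phi P^j$. We get $H_1=1/(1+p)$, while $(1+pj)H_j$ is a
polynomial with nonnegative coefficients in $H_1,\dots,H_{j-1}$. Thus
all $H_j\geq0$. The first formula in \eqref{Hj} becomes
\[
h''-2\tau^{-2}h=\alpha\tau^{-2}(e^{2ph}-1-2ph)+\sum_{j\geq2}pjH_jP^j .
\]
So $(2j(2j+1)-2)h_j$ is a polynomial with nonnegative coefficients in
$h_1,\dots,h_{j-1}$, and all $h_j\geq0$.

Take $\ell=\chi\hat h$. On $(0,K)$ the functions $\hat\phi_*$ and
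$\widehat{\phi_*^q}$ are given by convolution series which involve only
$\hat h$. All the terms are nonnegative, so these functions are the sums
of the termwise transforms of the formal series $\phi$ and $\phi^q$.
Then \eqref{formal} gives \eqref{inner} on $(0,K)$.
\end{proof}

\begin{lemma}\label{l.poisson}
Let $W_*=q\phi_*^{q-1}$. Then
$\hat W_**({\bf1}_{t>K}\hat\phi_*)\leq\widehat{\phi_*^q}$ on $(0,2\pi)$.
\end{lemma}

\begin{proof}
With $d\nu=e^{-t}(\alpha/t+\ell(t))dt$, for $\beta>0$ we have
\[
\frac{\phi_*(1+\tau)^\beta}{\phi_*(1)^\beta}
=\exp\Big(\beta\int_0^\infty(e^{-t\tau}-1)\,d\nu\Big).
\]
So $e^{-t}\widehat{\phi_*^\beta}(t)/\phi_*(1)^\beta$ is the density of
the sum of the points of a Poisson process on $(0,\infty)$ with
intensity $\beta\nu$. Take $\beta=q$, and color each point red,
independently, with probability $\theta=1/q$. The sum $X$ of the red
points and the sum $Y$ of the others are independent, and correspond to
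$\beta=1$ and $\beta=q-1$. Both sides of the claimed inequality are
continuous. It is therefore enough to prove that, given the points and
given that their sum $t$ lies in $(K,2\pi)$, the event $X>K$ has
probability at most $\theta$.

This event implies $Y<\epsilon:=2\pi-K=(1-\theta)/2$. If some point is
at least $\epsilon$, then it has to be red, which has probability
$\theta$. Otherwise $Y$ has mean $(1-\theta)t\geq2\epsilon$ and variance
at most $\theta(1-\theta)\epsilon t$. By Chebyshev's inequality the
probability is then at most
$4\theta\epsilon/((1-\theta)t)=2\theta/t<\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.I}]
By Lemma \ref{l.uniq}, $I_p$ does not depend on $\phi$, and
$u=\phi_*-\phi$ has $\hat u=0$ on $(0,K)$. By the
Phragm\'en--Lindel\"of principle,
$|u|\leq C|\tau|^{-\alpha-3/2}e^{-K\Re\tau}$ in a right half plane.
Hence
\[
\phi^q=\phi_*^q-W_*u+O(|\tau|^{-\alpha-5}e^{-2K\Re\tau}),
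\]
and the transform of the remainder vanishes for $t<2K$. Since $K>\pi$,
Lemma \ref{l.poisson} and \eqref{inner} give, on $(0,2\pi)$,
\[
\widehat{\phi^q}
=\widehat{\phi_*^q}-\hat W_**\big({\bf1}_{t>K}(\hat\phi_*-\hat\phi)\big)
\geq\hat W_**\Big(\frac{{\bf1}_{t>K}\,\chi}{4\sin^2(t/2)}\,
\widehat{\phi^q}\Big).
\]
The function $\hat W_*$ and the fraction are nonnegative and bounded.
Gronwall's lemma, applied to the negative part, gives
$\widehat{\phi^q}\geq0$ on $(0,2\pi)$. On $(0,K]$ we have
$\hat\phi=\hat\phi_*>0$ and $\widehat{\phi^q}=\widehat{\phi_*^q}>0$. So
the integrand in \eqref{Ip} is nonnegative, and it is positive just to
the right of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

We check the assumptions of Theorem \ref{t.ls} for the function $U$ of
Proposition \ref{p.U}.

{\it Assumption i.} The statements on $U$ follow from \eqref{v} and the
Cauchy estimates. For each $\rho'<\rho$ the Fourier transform of $U^q$
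is $O(e^{-\rho'|\kappa|})$, uniformly in $\mu$. The symbol of $\Phi-1$
is bounded, and it is $O(e^{-c/\mu^2})$ for $|\kappa|\leq5/\mu$. So
\eqref{R} gives $\|R\|_{H^k}\leq C_k\varepsilon$.

{\it Assumption ii.} We treat $j=1$. By Poisson summation,
\[
M_1(a)=\sum_{m\in\ZZ^n}J_me^{-2\pi\im m\cdot a},\qquad
J_m=\int_{\RR^n}R\,\partial_1U\,e^{2\pi\im m\cdot x/\mu}dx .
\]
A shift of the contour gives $|J_m|\leq Ce^{-2\pi\rho'|m|/\mu}$. Taking
$\rho'>\rho/\sqrt2$, the terms with $|m|>1$ are $o(B)$ in $C^1$. Since
$R\,\partial_1U$ is odd in $x_1$, the other terms add up to
$-2\im J_{e_1}\sin2\pi a_1$.

In $J_{e_1}$ we move the contour to
\[
x=(\im\rho-\im\mu\tau,\ \sqrt\mu\,y),\qquad \Re\tau=2\Lambda,\quad
y\in\RR^{n-1}.
\]
This gives
\begin{equation}\label{J}
J_{e_1}=\mu^{\frac{n-1}2-2\alpha-2}e^{-2\pi\rho/\mu}
\int dy\int(\mu^{\alpha+2}R)\,\partial_\tau(\mu^\alpha U)\,
e^{2\pi\tau}d\tau .
\end{equation}
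By \eqref{R}, by \eqref{conv} applied to $\Phi U^q$, and by the Cauchy
estimates, the integrand is bounded by
$C(\mu/d)^{2\alpha+2}e^{-|\xi|}$. Our assumption on $p$ implies
$2\alpha+2>\frac{n+1}2$. Hence the contribution of $|\xi|\geq1$ to the
double integral, which is $O(\mu^{2\alpha+2-\frac{n+1}2})$, tends to
zero. For $|\xi|\leq1$, \eqref{res} gives the integrable majorant
$C(|\tau|+|y|^2)^{-2\alpha-2}$.

Fix $y$, and consider
\[
z\mapsto\mu^\alpha U\big((\im\rho,\sqrt\mu\,y)+\mu z\big),\qquad
z\in\CC^n,\quad\Im z_1<-\Lambda .
\]
At these points $s/\mu\to\tau':=\im z_1+|y|^2/(2\rho)$. Along a
subsequence of any given sequence $\mu\to0$, these functions converge
locally uniformly. The limit is bounded on the hyperplanes
$z_1={\rm const}$, so it is a function $\phi(\tau')$. By \eqref{Qbound}
and \eqref{v}, $\phi$ is admissible. Since $\mu^{\alpha+2}U^q$ is
uniformly bounded, we may pass to the limit in \eqref{R}, and we find
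\[
2\phi(\tau')-\phi(\tau'+\im)-\phi(\tau'-\im)
=\int_\RR\check\chi(u)\,\phi^q(\tau'-\im u)\,du .
\]
This is the Laplace transform of \eqref{inner}. In the same way
$-\mu^{\alpha+2}R$ tends to the Laplace transform of
$(1-\chi)\widehat{\phi^q}$, while $-\phi'$ is the Laplace transform of
$t\hat\phi$. By the inversion formula at $t=2\pi$, the integral in
$\tau$ in \eqref{J} tends to $2\pi\im I_pe^{-\pi|y|^2/\rho}$. By
Proposition \ref{p.I} this limit does not depend on the subsequence.
Integrating in $y$ we obtain
\[
-2\im J_{e_1}=(4\pi I_p+o(1))\,(\rho\mu)^{\frac{n-1}2}
\mu^{-2\alpha-2}e^{-2\pi\rho/\mu}.
\]
This is assumption ii, with $\Theta_p=8I_p>0$.

{\it The expansion.} Theorem \ref{t.ls} now gives everything except (b).
By \eqref{v} and the Cauchy estimates, in every $H^k$,
\begin{align*}
L(U-Q)&=R+(\Delta_\mu-\Delta)U+Q^q\big[(1+v)^q-1-qv\big]\\
&=\frac{\mu^2}{12}\sum_j\partial_j^4Q+O(\mu^3).
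\end{align*}
As $L$ is invertible on even functions, $U=Q+\mu^2Q_1+O(\mu^3)$ in
$H^{n+1}$. Since
$\|\psi^\sigma-U[\sigma/2]\|_*\leq C\mu^{-n/2}\varepsilon$, (b) follows.
\qed

\subsection{Proof of Theorems \ref{t.gs} and \ref{t.jw}.}

For $\omega$ in a compact subinterval of $(0,\infty)$, let
$\psi^\sigma_\omega$ be the solution of \eqref{stat} obtained by scaling
from Theorem \ref{main}. By (a), (d) and the Implicit Function Theorem
in the class of symmetric sequences, it is $C^1$ in $\omega$. Put
\[
\Sigma_\sigma(\omega)=(H_d+\omega N_d)(\psi_\omega^\sigma),\qquad
B_\omega=\omega^{\alpha+1-n/2}B(\mu\sqrt\omega).
\]
By (b) and (c), uniformly in $\omega$,
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_\sigma'=N_d(\psi_\omega^\sigma)
=\omega^{\alpha-n/2}\|Q\|_{L^2}^2+O(\mu^2),\\
\Sigma_\sigma-\Sigma_0=(|\sigma|+o(1))B_\omega .
\end{gathered}
\end{equation}
Each small eigenvalue of $L_\sigma$ has an eigenvector which is odd
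under one reflection. Hence, on symmetric sequences, $L_\sigma^{-1}$ is
bounded uniformly in $\mu$.

\begin{proof}[Proof of Theorem \ref{t.gs}]
Since $L(\alpha Q+x\cdot\nabla Q)=-2Q$, at $\omega=1$ we have
\[
\partial_\omega\psi^\sigma_\omega=-L_\sigma^{-1}\psi^\sigma
=\tfrac12(\alpha Q+x\cdot\nabla Q)[\sigma/2]+o(1).
\]
So $\Sigma_\sigma''(1)\to(\alpha-\frac n2)\|Q\|_{L^2}^2>0$. By scaling,
$\Sigma_\sigma$ is strictly convex on a fixed neighborhood of
$\omega_c$. There $\Sigma_\sigma'=1$ has a unique solution
$\omega_\sigma=\omega_c+O(\mu^2)$, and we put
$\varphi^\sigma=\psi^\sigma_{\omega_\sigma}$. The first estimate follows
from (b). The number $H_d(\varphi^\sigma)$ is the minimum of
$\Sigma_\sigma(\omega)-\omega$ on $|\omega-\omega_c|\leq C\mu^2$. On
this interval $B_\omega/B_{\omega_c}\to1$, so \eqref{Sigma} gives the
energy differences.

For $p<2/n$, $H_d$ attains its minimum on $N_d=1$ \cite{Wei99}. If
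$\psi$ is a minimizer, so is $|\psi|$, which is then positive by
\eqref{stat}. The equality $H_d(\psi)=H_d(|\psi|)$ forces the phase to
be constant, so we may take $\psi>0$. By the Gagliardo--Nirenberg
inequality, $\psi$ is bounded in $\Q_\mu$ as $\mu\to0$. Its affine
interpolation $\Psi$ differs from its piecewise constant extension by
$O(\mu)$ in $L^2$, and hence, by the Sobolev inequality, by $o(1)$ in
$L^{2p+2}$. By \eqref{fem} and $H_d(\psi)\leq H_d(\varphi^0)$, the
normalized functions $\Psi$ form a minimizing family for the NLS
Hamiltonian on the unit sphere of $L^2$.

Such a family is relatively compact in $H^1$ up to translations
\cite{CL82}, and the positive minimizers are the translates of $\psi_c$.
So $\inf_a\nq{\psi-\psi_c[a]}\to0$. Multiplying \eqref{stat} by $\psi$,
we see that the frequency tends to $\omega_c$. By (a), $\psi$ is a
translate of some $\varphi^\sigma$, and the energy differences give
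$\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.jw}]
We have to differentiate the second formula in \eqref{Sigma}. Since $q$
is an integer, the equation $-\Delta_\mu\psi+\omega\psi=\psi^q$ is
polynomial. By the Implicit Function Theorem on complex symmetric
sequences, $\psi^\sigma_\omega$ and $\Sigma_\sigma$ extend
holomorphically, with uniform bounds, to a disc $|\omega-1|\leq r_0$
independent of $\mu$. The function
\[
D(\omega)=\frac{\Sigma_\sigma(\omega)-\Sigma_0(\omega)}{B_\omega}-|\sigma|
\]
is bounded by $e^{C/\mu}$ on the disc, and by some $\epsilon_\mu\to0$ on
its real diameter. In each half disc, the harmonic measure of the arc at
a point with $|\omega-1|\leq\mu$ is at most $C\mu$. By the two constants
theorem, $|D|\leq C\epsilon_\mu^{1/2}$ for $|\omega-1|\leq\mu$. Hence
$D'(1)=o(1/\mu)$. At $\omega=1$ we have
$\partial_\omega\log B_\omega=\pi\rho/\mu+O(1)$, and therefore
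\[
N_d(\psi^\sigma)-N_d(\psi^0)=(\Sigma_\sigma-\Sigma_0)'(1)
=(|\sigma|+o(1))\frac{\pi\rho}\mu B(\mu).
\]
The statement on $H_d=S-N_d$ follows from (c).
\end{proof}

\begin{thebibliography}{BGM26}

\bibitem[BF19]{BF19}
J.~Bernier and E.~Faou, \emph{Existence and stability of traveling waves
for discrete nonlinear Schr\"odinger equations over long times}, SIAM J.
Math. Anal. \textbf{51} (2019); arXiv:1805.03578.

\bibitem[BGM26]{BGM26}
I.~Baldom\'a, D.~Gil-Rams, and P.~Mart\'{\i}n, \emph{Splitting of
separatrices in generalized standard maps}, arXiv:2611.19842.

\bibitem[BL83]{BL83}
H.~Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations.
I}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem[BM12]{BM12}
I.~Baldom\'a and P.~Mart\'{\i}n, \emph{The inner equation for
generalized standard maps}, arXiv:1206.5623.

\bibitem[BP10]{BP10}
D.~Bambusi and T.~Penati, \emph{Continuous approximation of breathers in
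one and two dimensional DNLS lattices}, Nonlinearity \textbf{23} (2010),
143--157.

\bibitem[CL82]{CL82}
T.~Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves
for some nonlinear Schr\"odinger equations}, Comm. Math. Phys.
\textbf{85} (1982), 549--561.

\bibitem[FW86]{FW86}
A.~Floer and A.~Weinstein, \emph{Nonspreading wave packets for the cubic
Schr\"odinger equation with a bounded potential}, J. Funct. Anal.
\textbf{69} (1986), 397--408.

\bibitem[GB08]{GB08}
V.~Gelfreich and N.~Br\"annstr\"om, \emph{Asymptotic series for the
splitting of separatrices near a Hamiltonian bifurcation},
arXiv:0806.2403.

\bibitem[Gel99]{Gel99}
V.~Gelfreich, \emph{A proof of the exponentially small transversality of
the separatrices for the standard map}, Comm. Math. Phys. \textbf{201}
(1999), 155--216.

\bibitem[GS01]{GS01}
V.~Gelfreich and D.~Sauzin, \emph{Borel summation and splitting of
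separatrices for the H\'enon map}, Ann. Inst. Fourier \textbf{51}
(2001), 513--567.

\bibitem[HJ26]{HJ26}
Z.~He and C.~Ji, \emph{Singular limit of lattice graphs and its
application to critical Lane--Emden equations on lattice graphs},
arXiv:2606.03150.

\bibitem[JW16]{JW16}
M.~Jenkinson and M.~I. Weinstein, \emph{Onsite and offsite bound states
of the discrete nonlinear Schr\"odinger equation and the
Peierls--Nabarro barrier}, Nonlinearity \textbf{29} (2016), 27--86;
arXiv:1405.3892.

\bibitem[KAS26]{KAS26}
R.~Kusdiantara, F.~T. Adriano, and H.~Susanto, \emph{Multiprecision
computation of bright and dark solitons in the discrete nonlinear
Schr\"odinger equation}, arXiv:2609.27663.

\bibitem[Kwo89]{Kwo89}
M.~K. Kwong, \emph{Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\RR^n$}, Arch. Rational Mech. Anal. \textbf{105}
(1989), 243--266.

\bibitem[LKC25]{LKC25}
C.~J. Lustri, P.~G. Kevrekidis, and S.~J. Chapman, \emph{Exponential
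asymptotics for translational modes in the discrete nonlinear
Schr\"odinger model}, arXiv:2501.08534.

\bibitem[MSS11]{MSS11}
P.~Mart\'{\i}n, D.~Sauzin, and T.~M. Seara, \emph{Exponentially small
splitting of separatrices in the perturbed McMillan map}, Discrete
Contin. Dyn. Syst. \textbf{31} (2011).

\bibitem[NT21]{NT21}
S.~Nakamura and Y.~Tadano, \emph{On a continuum limit of discrete
Schr\"odinger operators on square lattice}, J. Spectr. Theory
\textbf{11} (2021); arXiv:1903.10656.

\bibitem[SSV12]{SSV12}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein
functions. Theory and applications}, second ed., De Gruyter, Berlin,
2012.

\bibitem[Wei85]{Wei85}
M.~I. Weinstein, \emph{Modulational stability of ground states of
nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16}
(1985), 472--491.

\bibitem[Wei99]{Wei99}
M.~I. Weinstein, \emph{Excitation thresholds for nonlinear localized
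modes on lattices}, Nonlinearity \textbf{12} (1999), 673--691.

\end{thebibliography}

\end{document}
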